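\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hs}{H_{\mathrm{s}}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[Torsors on the line and stable cohomology]{Torsors on the affine line and detection of stable cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
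Bogomolov and B\"ohning proved that abelian subgroups detect the stable cohomology of all finite groups obtained by direct products, wreath products with $\ZZ/p$ and isoclinisms from a centralizer-closed class of groups with stably rational linear quotients. We give a short proof of this result, see Theorem \ref{tMain}. It rests on one property of torsors over the affine line, which each of the three operations preserves. Rationality and centralizers are used only for the initial groups, and cohomology enters only through Faddeev's exact sequence. The same argument gives detection by elementary abelian subgroups for $\ZZ/p\wr\dots\wr\ZZ/p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

Let $p$ be a prime and $V$ a faithful complex representation of a finite group $G$. Every nonempty invariant Zariski open subset $W\subset V$ on which $G$ acts freely gives a map
\[
H^*(G,\ZZ/p)\to H^*(W/G,\ZZ/p).
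\]
Dividing $H^*(G,\ZZ/p)$ by the classes which are killed for some $W$, one obtains the \emph{stable cohomology} $\Hs^*(G,\ZZ/p)$. It does not depend on $V$; see \cite{Bogo93} for background. A set $\cF$ of subgroups \emph{detects} it if restriction to $\prod_{B\in\cF}\Hs^*(B,\ZZ/p)$ is injective.

\medskip

The purpose of this note is to simplify the proof of the main theorem of Bogomolov and B\"ohning \cite[Theorem 4.4]{BB13}, which gives detection by abelian subgroups for the class $\mathcal{C}_p(\cD)$ recalled in Definition \ref{dClass}. Their proof has four parts. Isoclinism is identified with a relation between central extensions, which shows that isoclinic groups have stably birational linear quotients. It follows, using also that wreath products preserve stable rationality, that all groups in the class have stably rational quotients. Next, centralizers in wreath products are classified up to isoclinism, so that the class is seen to be closed under taking centralizers. Finally, the residue lemma \cite[Lemma 1.5]{BB14} permits an induction on the cohomological degree. The residue maps of Peyre \cite{Pey} and Kahn and Ngan \cite[Corollaire 1]{KN} give another approach to this last part, but leave the first three in place.

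We use none of these four results. Consider instead a $G$-torsor on an open subset of the affine line over a field. If a cohomology class of $G$ vanishes on it at every puncture, including infinity, then the class vanishes on the fibres over rational points. So we ask whether every torsor can be reached from the abelian ones by repeatedly passing from the punctures to a fibre. This property of $G$ makes no mention of cohomology. It holds for the initial groups because any two of their torsors can be joined by a line. It passes to products and to isoclinic groups because torsors on the line can be lifted. It passes from $H$ to $H\wr\ZZ/p$ because a torsor for the latter is an $H$-torsor over a cyclic extension, and each puncture either splits that extension or reproduces the same situation.

Several ingredients have earlier sources. Proving that a class is constant by examining it over completions is the method of Serre's splitting principle \cite[Part I, \S 24]{GMS}, see also \cite{GH}. Centralizers arise from the centrality of inertia, as in \cite{Pey} and \cite[Lemma 1.4]{BB14}. Joining torsors along a line is the idea of $R$-equivalence, see \cite{MB}, and removing central ramification by a twist is familiar from embedding problems \cite[\S 2.1]{SerreTopics}. The fibre product attached to an isoclinism is the one used in \cite[Section 3]{BB13}. Our contribution is the property just described and the proof that it is inherited.

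\medskip

Section \ref{sFamilies} lists the four textbook facts we need, defines the property, and shows that it implies detection. Section \ref{sIsoclinism} treats groups with stably rational quotients, direct products and isoclinism. Section \ref{sWreath} treats wreath products and concludes the proof of Theorem \ref{tMain}. In Section \ref{sApplications}, which that proof does not use, we deduce the finer results of \cite{BB13} on iterated wreath products.

\section{Families of torsors}\label{sFamilies}

All fields are extensions of $\CC$, and $H^d(K)$ stands for $H^d(\Gal(K),\ZZ/p)$. The groups $G,H,E,Q$ are always finite. We identify $G$-torsors on a connected scheme $S$, up to isomorphism, with continuous homomorphisms $\pi_1(S)\to G$, up to conjugation. A torsor \emph{reduces to} a subgroup $B$ if its image lies in a conjugate of $B$, and it is \emph{abelian} if its image is abelian. We can \emph{twist} it by a torsor under a central subgroup, by multiplying the two homomorphisms. For $\alpha\in H^d(G,\ZZ/p)$ and a $G$-torsor $x$ over a field $K$, we write $\alpha(x)\in H^d(K)$ for the pull-back of $\alpha$.

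The following facts are standard.

\begin{itemize}
\item[(F1)] \emph{Versality} \cite[Part I, \S 5]{GMS}. For $W\subset V$ as in the Introduction, every $G$-torsor over a field $K$ is the fibre of $W\to W/G$ over some $K$-point.

\item[(F2)] \emph{Kummer theory} \cite[III.4]{Milne}. Let $S$ be the spectrum of a field or a nonempty open subset of an affine line, so that $\mathrm{Pic}(S)=0$. For a finite abelian group $A$ we have
\[
H^1(S,A)=\mathcal{O}(S)^*\otimes A,
\]
functorially in $S$ and $A$. If $g$ has order $m$, then $f\otimes g$ is obtained by extracting an $m$-th root of $f$ and identifying $e^{2\pi i/m}$ with $g$.

\item[(F3)] \emph{Inertia} \cite[Ch.~IV]{SerreLocal}. Let $P\in\PP^1_K$ be a closed point with residue field $\kappa(P)$, and let $K_P\simeq\kappa(P)((s))$ be the completion of $K(t)$ at $P$. The inertia subgroup of $\Gal(K_P)$ is $\hat{\ZZ}$, and it is central since $K$ contains all roots of unity. For a $G$-torsor $\xi$ on a nonempty open subset of $\PP^1_K$, let $\xi_P$ be its pull-back to $K_P$. The image $g\in G$ of the generator of inertia is the \emph{monodromy} at $P$; thus $\xi_P$ reduces to the centralizer $Z_G(g)$. The torsor extends over $P$ if and only if $g=1$, and then $\xi_P$ is the base change of the fibre $\xi(P)$ along $\kappa(P)\subset K_P$. The monodromy of $f\otimes h$ is $h^{v_P(f)}$.

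\item[(F4)] \emph{Faddeev's sequence} \cite[Part I, \S\S 7, 9]{GMS}, \cite[\S 6.9]{GS}. If the image of $\beta\in H^d(K(t))$ in $H^d(K_P)$ comes from $H^d(\kappa(P))$ for every closed point $P\in\Aff^1_K$, then $\beta$ comes from $H^d(K)$. Moreover, $H^d(K)\to H^d(K((s)))$ is injective.
\end{itemize}

We will use the usual reformulation of stable vanishing.

\begin{lemma}\label{lStable}
A class $\alpha\in H^d(G,\ZZ/p)$ is zero in $\Hs^d(G,\ZZ/p)$ if and only if $\alpha(x)=0$ for all $G$-torsors $x$ over all fields.
\end{lemma}

\begin{proof}
By the comparison of singular and \'etale cohomology, the direct limit of the groups $H^d(W/G,\ZZ/p)$ is $H^d(\CC(V)^G)$. So if $\alpha$ vanishes on the torsor $\CC(V)/\CC(V)^G$, it dies on some $W/G$. If it dies on $W/G$, it vanishes on every torsor over a field by (F1).
\end{proof}

\begin{definition}\label{dControl}
A \emph{family} of $G$-torsors over $K$ is a $G$-torsor $\xi$ on an open subset $U\subset\Aff^1_K$ containing $0$. Its \emph{punctures} are the points $P$ of $\PP^1_K\setminus U$, so $\infty$ is always one of them. Its \emph{ends} are the torsors $\xi_P$ at the punctures.

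A class $\cS$ of $G$-torsors over varying fields is \emph{closed} if it contains the fibre $\xi(0)$ of every family $\xi$ whose ends all lie in $\cS$.

A set $\cF$ of subgroups \emph{controls} $G$ if every closed class containing the torsors which reduce to members of $\cF$ contains all $G$-torsors over fields.
\end{definition}

Classes are understood to be stable under isomorphism. To avoid proper classes, one may restrict throughout to fields of the cardinality of $\CC$.

\begin{remark}\label{rTransitive}
Given a homomorphism $B\to G$ and a closed class of $G$-torsors, the $B$-torsors mapping into that class again form a closed class. Applied to inclusions, this shows that control is transitive: if $\cF$ controls $G$ and each $B\in\cF$ is controlled by $\cF_B$, then $\bigcup_B\cF_B$ controls $G$.
\end{remark}

The next Proposition is the only place where we compute with cohomology before Section \ref{sApplications}.

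\begin{proposition}\label{pDetection}
If $\cF$ controls $G$, then $\cF$ detects $\Hs^*(G,\ZZ/p)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lStable}, it suffices to show that for each $\alpha\in H^d(G,\ZZ/p)$ the torsors $x$ with $\alpha(x)=0$ form a closed class. Let $\xi$ be a family on $U\subset\Aff^1_K$ such that $\alpha$ vanishes on all its ends. Let $\beta\in H^d(K(t))$ be the value of $\alpha$ on the generic fibre. The image of $\beta$ in $H^d(K_P)$ is zero for $P\notin U$, and it comes from $\alpha(\xi(P))\in H^d(\kappa(P))$ for $P\in U$. By (F4), $\beta$ comes from $H^d(K)$; as it vanishes over $K_\infty$, it is zero. Hence $\alpha(\xi(0))$ vanishes over $K((t))$, and therefore over $K$.
\end{proof}

\section{Centralizers, products and isoclinism}\label{sIsoclinism}

We begin with the only step that involves rationality.

\begin{proposition}\label{pRational}
If $V/G$ is stably rational for a faithful representation $V$, then $G$ is controlled by its center together with the centralizers of its noncentral elements.
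\end{proposition}

\begin{proof}
After adding trivial summands to $V$, we can choose $W$ so that $W/G$ is an open subset of $\Aff^n$. Let $x$ be a $G$-torsor over $K$. By (F1), $x$ and the trivial torsor are the fibres over some points $a,b\in(W/G)(K)$. Pulling back $W\to W/G$ along
\[
t\mapsto\frac{a+tb}{1+t}
\]
gives a family $\xi$ with $\xi(0)=x$ and $\xi_\infty$ trivial.

Suppose the monodromy $g$ at a finite puncture $P$ is central. Let $f\in K[t]$ be the irreducible equation of $P$ with $f(0)=1$, and twist $\xi$ by $f\otimes g^{-1}$. This changes neither $\xi(0)$ nor the monodromy at the other finite punctures, and the twisted torsor extends over $P$. Removing all such punctures in this way, we get a family with fibre $x$ whose end at infinity reduces to the center. By (F3), each of its other ends reduces to the centralizer of a noncentral element.
\end{proof}

Products and isoclinism are both handled by lifting families.

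\begin{lemma}\label{lLifting}
Let $\pi\colon E\to Q$ be surjective. Suppose that for every family $\eta$ of $Q$-torsors and every lift $x$ of $\eta(0)$ to $E$, there is a lift $\xi$ of $\eta$, on the same open set, with $\xi(0)=x$. If $\cF$ controls $Q$, then the groups $\pi^{-1}(B)$, $B\in\cF$, control $E$.
\end{lemma}

\begin{proof}
Let $\cS$ be a closed class of $E$-torsors containing those which reduce to some $\pi^{-1}(B)$. Let $\cS'$ consist of the $Q$-torsors all of whose lifts lie in $\cS$. It contains the torsors which reduce to members of $\cF$. It is also closed: if the ends of $\eta$ lie in $\cS'$ and $x,\xi$ are as in the statement, then the ends of $\xi$ lie in $\cS$, hence so does $x$. Thus $\cS'$ contains all $Q$-torsors, and $\cS$ contains all $E$-torsors.
\end{proof}

\begin{corollary}\label{cProduct}
If $\cF_1$ controls $G_1$ and $\cF_2$ controls $G_2$, then the groups $B_1\times B_2$ with $B_i\in\cF_i$ control $G_1\times G_2$.
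\end{corollary}

\begin{proof}
The projection of a product onto a factor satisfies the hypothesis of Lemma \ref{lLifting}: take a constant family in the other factor. Apply this to $G_1\times G_2\to G_1$, then to each $B_1\times G_2\to G_2$, and use transitivity.
\end{proof}

\begin{definition}[Hall \cite{Hall}]
Two groups $G_1$, $G_2$ are \emph{isoclinic} if there are isomorphisms $i\colon G_1/Z(G_1)\to G_2/Z(G_2)$ and $j\colon[G_1,G_1]\to[G_2,G_2]$ such that $j([g_1,h_1])=[g_2,h_2]$ whenever $i(\bar g_1)=\bar g_2$ and $i(\bar h_1)=\bar h_2$.
\end{definition}

\begin{proposition}\label{pIsoclinism}
The property of being controlled by abelian subgroups is invariant under isoclinism.
\end{proposition}

\begin{proof}
Given an isoclinism $(i,j)$, put
\[
E=\{(g_1,g_2)\in G_1\times G_2\mid i(\bar g_1)=\bar g_2\}.
\]
Let $\pi\colon E\to Q$ be either of the two projections onto $G_1$, $G_2$. It suffices to show that $E$ has the property if and only if $Q$ does. The kernel $N$ of $\pi$ is central. Since $[E,E]$ lies in the graph of $j$, we have $N\cap[E,E]=1$, and therefore
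\[
E=Q\times_{Q^{\ab}}E^{\ab}.
\]
For $S$ as in (F2), the map $\mathcal{O}(S)^*\otimes E^{\ab}\to\mathcal{O}(S)^*\otimes Q^{\ab}$ is onto. Hence \emph{every $Q$-torsor on $S$ lifts to $E$}. Two lifts of a torsor over a field differ by a twist with an $N$-torsor. So after lifting a family we can prescribe its fibre at $0$, by twisting with a constant $N$-torsor. Thus Lemma \ref{lLifting} applies. Preimages of abelian subgroups of $Q$ are abelian because $N\cap[E,E]=1$, so the property passes from $Q$ to $E$.

Conversely, suppose $E$ has the property, and let $\cS$ be a closed class of $Q$-torsors containing the abelian ones. By Remark \ref{rTransitive}, every $E$-torsor maps into $\cS$. As every $Q$-torsor lifts, $\cS$ contains them all.
\end{proof}

\section{Stable cohomology of wreath products}\label{sWreath}

Write $C=\ZZ/p$ and $G=H\wr C=H^p\rtimes C$. We recall how $G$-torsors are described. Given a $C$-torsor $S'\to S$ and an $H$-torsor $\eta$ on $S'$, form the fibre product over $S'$
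\[
R(\eta)=\prod_{\sigma\in C}\sigma^*\eta .
\]
The group $H^p$ acts on the factors, and $C$ permutes them while acting on $S'$. This makes $R(\eta)$ a $G$-torsor on $S$, and the construction commutes with base change on $S$. Every $G$-torsor $x$ arises in this way, with $S'=x/H^p$ and $\eta=x/(1\times H^{p-1})$. If $S'\to S$ is split, then $R(\eta)$ reduces to $H^p$. If $\eta$ is trivial, then $R(\eta)$ reduces to $C$.

\begin{proposition}\label{pWreath}
If $H$ is controlled by its abelian subgroups, then $H\wr C$ is controlled by the two subgroups $H^p$ and $C$.
\end{proposition}

\begin{proof}
Let $\cS$ be a closed class of $G$-torsors containing those which reduce to $H^p$ or to $C$. Let $\cS'$ be the class of $H$-torsors $y$, over any field $L$, such that $R(y)\in\cS$ for every way of writing $L$ as a Galois extension $L/K$ with group $C$. Since $p$ is prime, a $C$-torsor over a field is either split or a field extension. Hence it suffices to prove that $\cS'$ contains all $H$-torsors. By hypothesis, this follows once we know that $\cS'$ is closed and contains the abelian torsors.

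\medskip

\textbf{Step 1: $\cS'$ is closed.}
Fix such an extension $L/K$ and a family $\eta$ of $H$-torsors over $L$. Let $U\subset\Aff^1_K$ be the complement of the images of the punctures of $\eta$; it contains $0$. Applying $R$ to the covering $U_L\to U$ and the restriction of $\eta$ to $U_L$, we get a family $\xi$ on $U$ with $\xi(0)=R(\eta(0))$.

Let $P$ be a puncture of $\xi$. If $L\otimes_KK_P$ is split, then $\xi_P$ reduces to $H^p$ and lies in $\cS$. Otherwise it is a field, and there is just one point $P'\in\PP^1_L$ above $P$. This point is a puncture of $\eta$ fixed by $C$, and $\xi_P=R(\eta_{P'})$ for the extension $L_{P'}/K_P$. As $\cS$ is closed, we conclude:
\begin{equation}\label{eKey}
\text{if $R(\eta_{P'})\in\cS$ for all $C$-fixed punctures $P'$, then $R(\eta(0))\in\cS$.}
\end{equation}
In particular $\cS'$ is closed.

\medskip

\textbf{Step 2: $\cS'$ contains the abelian torsors.}
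Let $L/K$ be as above. By (F2), an abelian torsor over $L$ has the form $y=\sum_k u_k\otimes g_k$, with $u_k\in L^*$ and the $g_k$ in an abelian subgroup of $H$. Choose $w_k\in L$ outside the two $K$-lines $K$ and $u_k^{-1}K$. On the complement of the points $w_k$ and $u_kw_k$ in $\Aff^1_L$, consider the family
\[
\eta=\sum_k\frac{t-u_kw_k}{t-w_k}\otimes g_k .
\]
Then $\eta(0)=y$. The finite punctures lie in $L\setminus K$, so $\infty$ is the only puncture fixed by $C$. There all our functions take the value $1$, so $\eta_\infty$ is trivial and $R(\eta_\infty)$ reduces to $C$. By \eqref{eKey}, $R(y)\in\cS$.
\end{proof}

We can now state and prove the theorem of \cite{BB13}.

\begin{definition}[{\cite[Definition 4.1]{BB13}}]\label{dClass}
Let $\cD$ be a class of finite groups whose generically free linear quotients are stably rational, and which contains $Z_G(g)$ whenever $G\in\cD$ and $g\in G$. We denote by $\mathcal{C}_p(\cD)$ the smallest class containing $\cD$ and stable under finite direct products, under $H\mapsto H\wr\ZZ/p$, and under isoclinism.
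\end{definition}

\begin{theorem}\label{tMain}
Every group $G$ in $\mathcal{C}_p(\cD)$ is controlled by its abelian subgroups. In particular, these subgroups detect $\Hs^*(G,\ZZ/p)$.
\end{theorem}

\begin{proof}
For $G\in\cD$ we use induction on the order. Centralizers of noncentral elements are smaller groups in $\cD$, so Proposition \ref{pRational} and transitivity give the claim. Control by abelian subgroups is preserved by direct products (Corollary \ref{cProduct}) and by isoclinism (Proposition \ref{pIsoclinism}). It passes from $H$ to $H^p$, and hence to $H\wr\ZZ/p$ by Proposition \ref{pWreath} and transitivity. So it holds throughout $\mathcal{C}_p(\cD)$, and detection follows from Proposition \ref{pDetection}.
\end{proof}

\section{Applications to iterated wreath products}\label{sApplications}

Let $G_1=\ZZ/p$ and $G_n=G_{n-1}\wr\ZZ/p$. Proposition \ref{pWreath} names the controlling subgroups, so the following result, \cite[Theorem 4.6]{BB13}, needs no further work.

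\begin{corollary}\label{cElementary}
The elementary abelian subgroups of $G_n$ control $G_n$, and hence detect $\Hs^*(G_n,\ZZ/p)$.
\end{corollary}

\begin{proof}
By induction and Corollary \ref{cProduct}, $G_{n-1}^p$ is controlled by its elementary abelian subgroups. Apply Proposition \ref{pWreath}, transitivity and Proposition \ref{pDetection}.
\end{proof}

We also obtain the inductive description of \cite[Theorem 4.8]{BB13}, with any group of $\mathcal{C}_p(\cD)$ in place of $G_{n-1}$. Coefficients $\ZZ/p$ are now omitted.

\begin{corollary}
For $H\in\mathcal{C}_p(\cD)$ and $d\ge1$, restriction gives an isomorphism
\[
\Hs^d(H\wr\ZZ/p)\simeq\Hs^d(H^p)^{\ZZ/p}\oplus\Hs^d(\ZZ/p).
\]
The second summand is zero for $d\ge2$.
\end{corollary}

\begin{proof}
Injectivity follows from Theorem \ref{tMain} and Propositions \ref{pWreath} and \ref{pDetection}. The rest is standard. The stable cohomology of an abelian group is the exterior algebra on $H^1$ \cite{Bogo93}, which gives the last assertion. It also shows that the K\"unneth surjection $\Hs^*(H)^{\otimes p}\to\Hs^*(H^p)$ is injective, by restriction to products of abelian subgroups, as in \cite[Lemma 1.3]{BB14}. Hence the first summand is spanned by orbit sums and by powers $u^{\otimes p}$ of homogeneous classes. These are the restrictions of transfers and of Steenrod's external powers, respectively \cite[Ch.~IV]{AM}. The second summand is the image of the classes inflated from the quotient $\ZZ/p$.
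\end{proof}

\begin{remark}
Although we did not need it, the stable birational equivalence of linear quotients by isoclinic groups \cite[Theorem 3.2]{BB13} can be read off from the group $E$ in the proof of Proposition \ref{pIsoclinism}. Since $N$ embeds in $E^{\ab}$, there are characters $\chi_1,\dots,\chi_r$ of $E$ inducing an isomorphism $N\simeq\prod_k\mu_{m_k}$. Let $E$ act on variables $t_k$ by $\chi_k$, and let $V$ be a faithful representation of $Q$. Then
\[
\CC(V)(t_1,\dots,t_r)^E=\CC(V)(t_1^{m_1},\dots,t_r^{m_r})^Q .
\]
Both sides are invariant fields of faithful linear representations. By the no-name lemma, the stable birational type of such a field depends only on the group, so it is the same for $G_1$, $E$ and $G_2$.
\end{remark}

\end{document}
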